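\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{eg}[thm]{\bf Example}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{mydef}[thm]{\bf Definition}
\newtheorem{lem}[thm]{\bf Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\title{The descent threshold for quantum error-correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A code for $m$ Hermitian matrices of size $n$ is a subspace on which all of them compress to scalars. The construction of Knill--Laflamme--Viola gives a code of dimension $k$ once $n$ is about $(k-1)m^2$, and Weaver has conjectured that $n>(m+1)(k-1)$ is enough. We prove that $n\geq (m+1)k-\rho$ is enough, for an explicit $\rho$ of order $\max(\sqrt m,m/k)$. In fact, in this range every local minimum of the Knill--Laflamme defect on the Grassmannian is a code. We then show that, for $k\geq3$ and $m\geq8$, our bound is the exact threshold for this stronger property, up to a possible error of one when $k^2-k\leq m\leq k^2-2$. Weaver's conjecture itself remains open.
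\end{abstract}

\maketitle

\section*{Introduction}

Let $A_1,\dots,A_m$ be Hermitian operators on $\CC^n$. A subspace $S\subset\CC^n$, with orthogonal projection $P$, is called a \emph{code} if each $PA_jP$ is a multiple of $P$. These are the Knill--Laflamme conditions for quantum error correction \cite{KL}. In matrix analysis, the existence of a code of dimension $k$ is the non-emptiness of the joint rank-$k$ numerical range \cite{CKZ,LP}. In quantum graph theory, $P$ is called a quantum $k$-anticlique \cite{Weaver}. The basic question in all three settings is how large $n$ must be for every $m$-tuple to have a code of dimension $k$.

For commuting operators, Tverberg's theorem \cite{Tverberg} shows that the answer is
\begin{equation}\label{eqn:weaver}
n\geq (m+1)k-m.
\end{equation}
Knill, Laflamme and Viola \cite{KLV} reduced the general case to the commuting one, at the cost of a factor of about $m$. This gives the bound $n\geq(k-1)(m+1)^2$ of Li--Poon \cite{LP}, and the slightly better bound $n>(k-1)m(m+1)$ of Weaver \cite{Weaver}. Weaver conjectured that \eqref{eqn:weaver} always suffices; this is the anticlique half of his quantum Tur\'an problem. The conjecture is elementary for $m=1$, and is a theorem of Li--Poon--Sze \cite{LPS} for $m=2$. The threshold for $k=2$ is the subject of the recent preprint \cite{qubit}, and our interest here is in $k\geq3$.

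We work with the \emph{defect} $f(S)$, the sum of the squared Hilbert--Schmidt norms of the traceless parts of the compressions of the $A_j$ to $S$. It is a function on the Grassmannian whose zeros are the codes. Minimising functions of this kind is a standard way to look for codes numerically; see for example \cite{CZWGZ}. For $m\geq1$ and $k\geq2$, define
\begin{equation}\label{eqn:rho}
\rho(m,k):=
\begin{cases}
\left\lfloor \dfrac{m+k^2}{2k}\right\rfloor & \text{if } m\geq k^2-1,\\[4mm]
\min\left(k-1,\left\lfloor \dfrac{m}{\lfloor\sqrt{m+1}\rfloor}\right\rfloor\right) & \text{if } m\leq k^2-1.
\end{cases}
\end{equation}
The two formulas agree when $m=k^2-1$. Our existence result is the following.

\begin{thm}[see Theorem \ref{thm:descent}]\label{thm:intro1}
If $n\geq(m+1)k-\rho(m,k)$, then every local minimum of the defect on $k$-dimensional subspaces is a code. In particular, any $m$ Hermitian operators on $\CC^n$ have a code of dimension $k$.
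\end{thm}

The leading term $(m+1)k$ is the one in \eqref{eqn:weaver}. The saving $\rho(m,k)$ is at least $\lfloor\sqrt m\rfloor$ for every $k$, and for each fixed $k$ it is a positive proportion of the conjectured saving $m$.

For $m\geq3$ this falls short of Weaver's conjecture, which we neither prove nor disprove. What we can settle is the corresponding question about local minima. Call a local minimum of the defect a \emph{trap} if it is not a code.

\begin{thm}[see Theorem \ref{thm:traps}]\label{thm:intro2}
Let $n\geq k\geq3$ and $m\geq8$. There is an $m$-tuple of Hermitian operators on $\CC^n$ with a $k$-dimensional trap if and only if
\[n<(m+1)k-\rho(m,k),\]
except possibly when $k^2-k\leq m\leq k^2-2$ and $n=mk$.
\end{thm}

In particular, for all such $m$ and $k$ there are traps in the dimension $(m+1)k-m$ of Weaver's conjecture. So the conjecture cannot be proved by showing that every local minimum is a code.

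Both theorems come from studying the space of linear relations among the vectors $A_jv$, $v\in S$, modulo $S$. If there are few relations, we find a family of tangent directions in which the compressions are constant to first order. The family is symmetric enough that, when we sum the Hessian over it, all terms of unknown sign cancel. In the other direction, a separation argument shows that symmetric families are the only obstruction to constructing a trap.

Several ingredients have a history. Roudneff \cite{Roudneff} proved Tverberg's theorem by minimising a sum of squares. Testing a Hessian on rank one perturbations built from a kernel vector, as in Lemma \ref{lem:surjective}, is familiar from low-rank semidefinite programming \cite{BM,BVB}; in that setting, Waldspurger--Waters \cite{WW} proved sharpness by constructing bad critical points. Lemma \ref{lem:pataki} is the rank bound of Barvinok \cite{Barvinok} and Pataki \cite{Pataki}.

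\medskip
\paragraph{\emph{Plan of the paper}}
In \S\ref{sec:codes} we fix notation and recall the commuting case. In \S\ref{sec:descent} we compute the second variation of the defect and prove the first theorem. Its consequences for quantum Tur\'an numbers and quantum channels are collected in \S\ref{sec:turan}. The final section constructs traps, and so proves the second theorem.

\section{Codes and the commuting case}\label{sec:codes}

In this section, we define the defect and explain where the bound \eqref{eqn:weaver} comes from.

\subsection{The defect}
Inner products are conjugate-linear in the first variable, and norms of operators are Hilbert--Schmidt norms. For vectors $y$ and $c$, we write $yc^*$ for the operator $v\mapsto\langle c,v\rangle y$. If $M$ is an operator on a space of dimension $k$, its traceless part is $M_\circ:=M-\frac1k\tr(M)$. Let $\Gr(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $\CC^n$.

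\begin{mydef}
Let $A_1,\dots,A_m$ be Hermitian operators on $\CC^n$. The \emph{defect} of $S\in\Gr(k,n)$ is
\[f(S):=\sum_{j=1}^m\|(V^*A_jV)_\circ\|^2,\]
where $V$ is any isometry with image $S$. We say that $S$ is a \emph{code} if $f(S)=0$, and a \emph{trap} if $f(S)>0$ and $S$ is a (not necessarily strict) local minimum of $f$.
\end{mydef}

The defect does not depend on $V$, and is unchanged if we add real scalars to the $A_j$. As $\Gr(k,n)$ is compact, a tuple with no traps has a code.

\subsection{Commuting operators}
The next two examples are from \cite{KLV,Weaver}.

\begin{eg}
Suppose that the $A_j$ are diagonal, and let $b_i\in\RR^m$ be the vector of their $i^{th}$ diagonal entries. If \eqref{eqn:weaver} holds, Tverberg's theorem partitions $\{1,\dots,n\}$ into sets $I_1,\dots,I_k$ such that suitable convex combinations $\sum_{i\in I_l}\mu_ib_i$ are all equal. The $k$ vectors $\sum_{i\in I_l}\sqrt{\mu_i}\,e_i$ then span a code.
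\end{eg}

\begin{eg}\label{eg:lower}
Suppose that $n\leq(m+1)(k-1)$. Write the identity as a sum of orthogonal projections $A_0,\dots,A_m$ of rank at most $k-1$. On a $k$-dimensional code for $A_1,\dots,A_m$, each of $A_0,\dots,A_m$ would compress to a scalar of rank less than $k$, and so to zero. This is absurd, so no such code exists.
\end{eg}

\section{Local minima of the defect}\label{sec:descent}

The goal of this section is the following theorem.

\begin{thm}\label{thm:descent}
Let $m\geq1$, $k\geq2$ and $n\geq(m+1)k-\rho(m,k)$. Then no $m$-tuple of Hermitian operators on $\CC^n$ has a trap in $\Gr(k,n)$.
\end{thm}

We first work out what a trap must look like, with no assumption on $n$.

\subsection{The second variation}
Let $S$ be a trap. After subtracting scalars, we can write
\[A_j=\begin{pmatrix}\Lambda_j&C_j^*\\ C_j&B_j\end{pmatrix}\quad\text{on } S\oplus S^\perp,\qquad \tr\Lambda_j=0.\]
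Set $\Omega:=\sum_j\Lambda_j^2$, so that $\tr\Omega=f(S)>0$. Let $S'\subset S$ be the image of $\Omega$, let $k'\geq1$ be its dimension, and let $P'$ be the projection onto it. The orthogonal complement of $S'$ in $S$ is the common kernel of the $\Lambda_j$.

For $X\in\Hom(S,S^\perp)$, put $Z_j:=C_j^*X$ and
\[Q(X):=\sum_j\tr(\Lambda_jX^*B_jX)-\tr(\Omega X^*X).\]
Notice that $Q(X)$ depends only on the restriction of $X$ to $S'$. We call $X$ \emph{flat} if every $Z_j$ is skew-Hermitian.

\begin{lem}\label{lem:variation}
We have $\sum_jC_j\Lambda_j=0$, and $Q(X)\geq0$ for every flat $X$.
\end{lem}
\begin{proof}
For $t\in\RR$, the map $V_t:=(1+tX)(1+t^2X^*X)^{-1/2}$ is an isometry from $S$ into $\CC^n$, and
\[V_t^*A_jV_t=\Lambda_j+t(Z_j+Z_j^*)+t^2\Big(X^*B_jX-\tfrac12(X^*X\Lambda_j+\Lambda_jX^*X)\Big)+O(t^3).\]
The defect of its image is therefore
\[f(S)+4t\operatorname{Re}\sum_j\tr(\Lambda_jC_j^*X)+t^2\Big(\sum_j\|(Z_j+Z_j^*)_\circ\|^2+2Q(X)\Big)+O(t^3).\]
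For every $X$, the coefficient of $t$ must vanish and that of $t^2$ must be non-negative.
\end{proof}

We know nothing about the $B_j$, so we eliminate them by averaging. Call a non-zero positive semidefinite operator $\tau$ on $S'$ \emph{balanced} if $\tr(\tau\Lambda_j)=0$ for all $j$. For example, the identity of $S'$ is balanced.

\begin{lem}\label{lem:average}
Let $\tau=\sum_ic_ic_i^*$ be balanced, and let $y\in S^\perp$ be non-zero. Then $\sum_iQ(yc_i^*)<0$.
\end{lem}
\begin{proof}
The sum equals $\sum_j\langle y,B_jy\rangle\tr(\tau\Lambda_j)-\|y\|^2\tr(\tau\Omega)$. The first term is zero, and $\Omega$ is positive definite on $S'$.
\end{proof}

\begin{lem}[\cite{Barvinok,Pataki}]\label{lem:pataki}
There is a balanced operator of rank at most $\sqrt{m+1}$.
\end{lem}
\begin{proof}
Let $\tau$ be an extreme point of the compact convex set of balanced operators of trace one, and let $q$ be its rank. If $q^2>m+1$, there is a non-zero Hermitian operator $F$ on the image of $\tau$ with $\tr F=0$ and $\tr(F\Lambda_j)=0$ for all $j$. Then $\tau\pm\epsilon F$ lie in the set for small $\epsilon$, contradicting extremality.
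\end{proof}

\subsection{The space of relations}
Consider the linear map
\[C:S^m\to S^\perp,\qquad \kappa=(\kappa_1,\dots,\kappa_m)\mapsto\sum_jC_j\kappa_j.\]
We call $\cK:=\ker C$ the space of \emph{relations}. The adjoint of $C$ is $y\mapsto(C_j^*y)_j$, and its image is $\cK^\perp$. So for $v_1,\dots,v_m\in S$,
\begin{equation}\label{eqn:solve}
C_j^*y=v_j \text{ for all } j \text{ has a solution } y
\iff \sum_j\langle v_j,\kappa_j\rangle=0\text{ for all }\kappa\in\cK.
\end{equation}

\begin{lem}\label{lem:surjective}
The map $C$ is surjective, so $\cK$ has dimension $r:=(m+1)k-n$. The map $\iota:S'\to S^m$, $c\mapsto(\Lambda_jc)_j$, is injective with image in $\cK$. In particular, $k'\leq r$.
\end{lem}
\begin{proof}
Suppose that $C^*y=0$ for some $y\neq0$. Then $yc^*$ is flat for every $c$, and Lemma \ref{lem:average} contradicts Lemma \ref{lem:variation}. So $C$ is surjective. The $\Lambda_j$ have no common kernel in $S'$, so $\iota$ is injective, and $C\iota=0$ by Lemma \ref{lem:variation}.
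\end{proof}

Fix relations $\kappa^1,\dots,\kappa^{r-k'}$ spanning a complement to $\iota(S')$ in $\cK$. The next two propositions show that a trap needs many relations. Each uses a different family of flat directions.

\begin{prop}\label{prop:real}
We have $k'(2r-k')>m$.
\end{prop}
\begin{proof}
Suppose not. Consider the following conditions on $u\in\RR^m$:
\[\sum_ju_j\Lambda_j=0,\qquad \sum_ju_jP'\kappa^l_j=0\quad(1\leq l\leq r-k').\]
The $\Lambda_j$ are traceless Hermitian operators on $S'$, so these amount to at most
\[(k'^2-1)+2k'(r-k')=k'(2r-k')-1<m\]
real linear equations. Let $u$ be a non-zero solution. Then $\sum_ju_jP'\kappa_j=0$ for all $\kappa\in\cK$. By \eqref{eqn:solve} and the injectivity of $C^*$, there is a linear map $Y:S'\to S^\perp$ with $C_j^*Yc=u_jc$ for all $j$ and all $c\in S'$. Clearly $Y\neq0$.

If $G$ is a Hermitian operator on $S'$, then $X=\sqrt{-1}\,YGP'$ has $Z_j=\sqrt{-1}\,u_jGP'$, so it is flat. Let $G_\alpha$ run over an orthonormal basis of the Hermitian operators on $S'$. Then $\sum_\alpha G_\alpha MG_\alpha=\tr(M)\,1_{S'}$ for every $M\in\End(S')$. Hence
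\[\sum_\alpha Q(\sqrt{-1}\,YG_\alpha P')=\sum_j\tr(\Lambda_j)\tr(Y^*B_jY)-\tr(\Omega)\tr(Y^*Y)=-f(S)\|Y\|^2.\]
This is negative, which contradicts Lemma \ref{lem:variation}.
\end{proof}

\begin{prop}\label{prop:complex}
If $r<k$, then $r\lfloor\sqrt{m+1}\rfloor>m$.
\end{prop}
\begin{proof}
Suppose that $r<k$ and $r\lfloor\sqrt{m+1}\rfloor\leq m$. Let $\tau$ be as in Lemma \ref{lem:pataki}. Write $W\subset S'$ for its image, and $P_W$ for the projection onto $W$. Consider the linear map
\[\CC^m\to\Hom(\cK,W),\qquad \delta\mapsto\Big(\kappa\mapsto\sum_j\delta_jP_W\kappa_j\Big).\]
The target has dimension at most $m$. The functional $\phi\mapsto\tr(\tau\phi\iota)$ on the target is non-zero, because $\iota$ is injective. It vanishes on the image, because $\tau$ is balanced. So the map is not surjective, and its kernel contains some $\delta\neq0$.

As $k'+(r-k')<k$, there is a unit vector $w\in S$ orthogonal to $S'$ and to the vectors $\sum_j\bar\delta_j\kappa^l_j$, $1\leq l\leq r-k'$. The relations in $\iota(S')$ have all their entries in $S'$, so $w$ is orthogonal to $\sum_j\bar\delta_j\kappa_j$ for every $\kappa\in\cK$. We have now arranged that
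\[\sum_j\langle\delta_jw,\kappa_j\rangle=0\quad\text{and}\quad\sum_j\langle\bar\delta_jc,\kappa_j\rangle=0\qquad\text{for all }\kappa\in\cK,\ c\in W.\]
By \eqref{eqn:solve}, there is a vector $y\in S^\perp$ with $C_j^*y=\delta_jw$ for all $j$, and for each $c\in W$ a vector $z_c\in S^\perp$ with $C_j^*z_c=\bar\delta_jc$ for all $j$. Note that $y\neq0$.

Set $X_c:=yc^*-z_cw^*$. Then $C_j^*X_c=\delta_jwc^*-\bar\delta_jcw^*$, so $X_c$ is flat. As $w\perp S'$, the maps $X_c$ and $yc^*$ agree on $S'$. Therefore $Q(yc^*)=Q(X_c)\geq0$ for all $c\in W$. This contradicts Lemma \ref{lem:average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Suppose that there is a trap, and write $\rho=\rho(m,k)$. By assumption, $r\leq\rho$. If $m\geq k^2$, then $k'\leq k\leq\rho$, and so
\[k'(2r-k')\leq k'(2\rho-k')\leq k(2\rho-k)\leq m.\]
This contradicts Proposition \ref{prop:real}. If $m\leq k^2-1$, then $r<k$ and $r\lfloor\sqrt{m+1}\rfloor\leq m$, which contradicts Proposition \ref{prop:complex}.
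\end{proof}

\begin{eg}
We have $\rho(1,k)=1$, and $\rho(2,k)=2$ for $k\geq3$. In these cases the theorem recovers the sharp bounds $n\geq2k-1$ and $n\geq3k-2$, the second of which is due to \cite{LPS}.
\end{eg}

\begin{eg}
The table lists values of $n$ that guarantee a code of dimension $k$, together with the conjectured optimum.
\begin{center}
\begin{tabular}{c|c|c|c}
$(m,k)$ & \cite{Weaver} & Theorem \ref{thm:descent} & conjecture \eqref{eqn:weaver}\\ \hline
$(8,3)$ & $145$ & $25$ & $19$\\
$(24,3)$ & $1201$ & $70$ & $51$\\
$(24,10)$ & $5401$ & $246$ & $226$\\
$(99,5)$ & $39601$ & $488$ & $401$
\end{tabular}
\end{center}
\end{eg}

\section{Quantum Tur\'an numbers and quantum channels}\label{sec:turan}

In this section, we restate Theorem \ref{thm:descent} in the language of \cite{Weaver} and \cite{KLV}. We will use the estimates
\begin{equation}\label{eqn:estimates}
\rho(m,k)\geq\lfloor\sqrt m\rfloor,\qquad \rho(m,k)\geq\frac m{2k}.
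\end{equation}
For $m\geq k^2$, these follow from $m+k^2\geq2k\sqrt m$ and $k/2\geq1$. For $m<k^2$, the first follows from $\lfloor\sqrt m\rfloor\leq k-1$ and $\lfloor\sqrt m\rfloor\lfloor\sqrt{m+1}\rfloor\leq m$. It implies the second, as $\lfloor\sqrt m\rfloor\geq\sqrt m/2$.

\subsection{Anticliques}
An \emph{operator system} is a subspace of $M_n(\CC)$ that contains the identity and is closed under adjoints. If it has dimension $d$, it is spanned by the identity and $m=d-1$ Hermitian matrices. Its quantum $k$-anticliques are the projections onto the $k$-dimensional codes for these matrices. Weaver defines $T^\downarrow(n,k-1)$ to be the least dimension of an operator system in $M_n(\CC)$ with no quantum $k$-anticlique. He proves that
\[\sqrt{\frac n{k-1}}<T^\downarrow(n,k-1)\leq\left\lceil\frac n{k-1}\right\rceil,\]
and his conjecture says that the upper bound is an equality.

\begin{cor}
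For $n\geq k\geq2$,
\[T^\downarrow(n,k-1)>\frac{2kn-1}{2k^2-1}.\]
\end{cor}
\begin{proof}
The inequality $d\leq(2kn-1)/(2k^2-1)$ is equivalent to $n\geq dk-(d-1)/(2k)$. For $d\geq2$, this guarantees a quantum $k$-anticlique by \eqref{eqn:estimates} and Theorem \ref{thm:descent}. The case $d=1$ is trivial.
\end{proof}

One can also fix $n$ and $d$, and ask for the best $k$.

\begin{cor}
Let $n>d\geq2$ and $k=\lceil n/d\rceil$. The largest rank of a quantum anticlique that can be guaranteed for all operator systems of dimension at most $d$ in $M_n(\CC)$ is $k-1$ or $k$. It is $k$ whenever $dk-n\leq\rho(d-1,k)$.
\end{cor}
\begin{proof}
Example \ref{eg:lower} rules out $k+1$. The rest is Theorem \ref{thm:descent}, together with the fact that every line is a code.
\end{proof}

\subsection{Channels}
By \cite{KL}, a subspace is correctable for the quantum channel with Kraus operators $E_1,\dots,E_e$ exactly when all the $E_a^*E_b$ compress to scalars on it. These operators span an operator system of dimension at most $e^2$. Taking $m=e^2-1$ in Theorem \ref{thm:descent} and \eqref{eqn:estimates}, we obtain the following.

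\begin{cor}
A quantum channel on $\CC^n$ with $e$ Kraus operators has a correctable subspace of dimension $\lfloor(n+e-1)/e^2\rfloor$.
\end{cor}

\section{Construction of traps}\label{sec:traps}

We now show that Theorem \ref{thm:descent} is sharp. Throughout this section, $k\geq3$ and $m\geq8$. Set
\[p:=\min(k,\lfloor\sqrt{m+1}\rfloor),\qquad
r:=\begin{cases}\lfloor(m+k^2)/(2k)\rfloor+1&\text{if }p=k,\\ \lfloor m/p\rfloor+1&\text{if }p<k.\end{cases}\]
Then $3\leq p\leq r\leq m$.

\begin{thm}\label{thm:traps}
If $k\leq n\leq(m+1)k-r$, there is an $m$-tuple of Hermitian operators on $\CC^n$ with a trap in $\Gr(k,n)$.
\end{thm}

Before giving the construction, let us deduce Theorem \ref{thm:intro2}. If $p=k$, then $m\geq k^2-1$ and $r=\rho(m,k)+1$. If $p<k$, then $m\leq p^2+2p-1$, so $\lfloor m/p\rfloor\leq p+1\leq k$. Thus $r=\rho(m,k)+1$ again, unless $\lfloor m/p\rfloor=k$. The latter happens only if $k^2-k\leq m\leq k^2-2$. In that case $\rho(m,k)=k-1$ and $r=k+1$, so Theorems \ref{thm:descent} and \ref{thm:traps} decide every $n$ except $n=mk$.

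A trap $S$ remains a trap if we compress the operators to a subspace containing $S$. It is therefore enough to treat $n=(m+1)k-r$. We choose the blocks $\Lambda_j$, $C_j$ and $B_j$ in turn.

\subsection{The relations}
Let $S=S'\oplus S''$ be an orthogonal sum of spaces of dimensions $p$ and $k-p$, with projections $P'$ and $P''$. Let $\Lambda_1,\dots,\Lambda_{p^2-1}$ be a basis of the traceless Hermitian operators on $S'$, and let $\Lambda_j=0$ for $p^2\leq j\leq m$. As before, write $\iota(c)=(\Lambda_jc)_j$. We say that $\delta\in\CC^m$ \emph{annihilates} a subspace $\cK\subset S^m$ if $\sum_j\delta_j\kappa_j=0$ for all $\kappa\in\cK$.

\begin{lem}\label{lem:relations}
There is a subspace $\cK\subset(S')^m$ of dimension $r$, containing $\iota(S')$, which is annihilated by no non-zero vector of $\RR^m$. If $p<k$, it can be chosen so that it is annihilated by no non-zero vector of $\CC^m$.
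\end{lem}
\begin{proof}
A vector $\delta$ annihilating $\iota(S')$ has $\delta_j=0$ for $j<p^2$. There are $m-p^2+1$ other indices.

If $p=k$, then $m-p^2+1\leq2p(r-p)$. Divide these indices into at most $r-p$ groups of size at most $2p$. For each group, choose an element of $(S')^m$ supported on the group, whose entries there are linearly independent over $\RR$. If $p<k$, then $m-p^2+1\leq p(r-p)$, and we do the same with groups of size at most $p$ and entries independent over $\CC$.

In either case, take $\cK$ to be any $r$-dimensional subspace of $(S')^m$ containing $\iota(S')$ and the chosen elements.
\end{proof}

Let $E$ be the orthogonal complement of $\cK$ in $S^m$. Our operators will act on $S\oplus E$, which has dimension $(m+1)k-r$. Let $C:S^m\to E$ be the orthogonal projection, with components $C_j:S\to E$. Then $\ker C=\cK$, and in particular
\begin{equation}\label{eqn:critical}
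\sum_jC_j\Lambda_j=0.
\end{equation}

\subsection{The lower blocks}
Let $\cX\subset\Hom(S',E)$ be the real subspace of those $X$ such that
\begin{enumerate}
\item[(i)] the Hermitian part of $P'C_j^*X\in\End(S')$ is a scalar for every $j$, and
\item[(ii)] $\sum_jP''C_j^*X\kappa_j=0$ for every $\kappa\in\cK$.
\end{enumerate}
The following proposition is the converse to the averaging arguments of \S\ref{sec:descent}.

\begin{prop}\label{prop:positive}
There are Hermitian operators $B_1,\dots,B_m$ on $E$ such that the quadratic form $T(X):=\sum_j\tr(\Lambda_jX^*B_jX)$ is positive definite on $\cX$.
\end{prop}
\begin{proof}
We have $T(X)=\sum_j\tr(B_jX\Lambda_jX^*)$. By the separating hyperplane theorem, it suffices to show that $0$ is not in the convex hull of the compact set
\[\{(X\Lambda_jX^*)_j: X\in\cX,\ \|X\|=1\}.\]
Suppose that it is. Then there are finitely many $X_\alpha\in\cX$, not all zero, with $\sum_\alpha X_\alpha\Lambda_jX_\alpha^*=0$ for all $j$. The $\Lambda_j$ span the traceless operators on $S'$ over $\CC$. So there is a non-zero positive semidefinite operator $\sigma$ on $E$ such that
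\begin{equation}\label{eqn:product}
\sum_\alpha X_\alpha MX_\alpha^*=\tr(M)\,\sigma\qquad\text{for all }M\in\End(S').
\end{equation}
If we view the $X_\alpha$ as vectors in $E\otimes(S')^*$, this says that the associated rank one operators sum to $\sigma\otimes1$. Hence the complex span of the $X_\alpha$ is $\Hom(S',\im\sigma)$.

We first claim that $P''C_j^*y=0$ for all $j$ and all $y\in\im\sigma$. There is nothing to prove unless $p<k$. Condition (ii) is complex linear, so it holds for $yc^*$ for every $c\in S'$. That is, $\sum_j\langle c,\kappa_j\rangle P''C_j^*y=0$ for all $\kappa\in\cK$. As $\cK\subset(S')^m$, it follows that for each $w\in S''$ the vector $(\langle w,C_j^*y\rangle)_j$ annihilates $\cK$. By Lemma \ref{lem:relations} this vector is zero, proving the claim.

We may therefore regard $Z_{\alpha j}:=C_j^*X_\alpha$ and $\sigma_{ij}:=C_i^*\sigma C_j$ as operators on $S'$. In an orthonormal basis, \eqref{eqn:product} gives
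\[\sum_\alpha(Z_{\alpha i})_{ab}\overline{(Z_{\alpha j})_{cd}}=
\begin{cases}(\sigma_{ij})_{ac}&\text{if }b=d,\\ 0&\text{otherwise.}\end{cases}\]
So for traceless Hermitian operators $F,F'$ on $S'$,
\[\sum_\alpha\tr(FZ_{\alpha i})\,\overline{\tr(F'Z_{\alpha j})}=\tr(\sigma_{ij}F'F).\]
By (i), every trace on the left is purely imaginary. Thus $\tr(\sigma_{ij}F'F)$ is real.

Let $\mathcal{P}$ be the real span of the products $F'F$. It contains the commutators, and hence all traceless skew-Hermitian operators. For a unit vector $v\in S'$, it also contains
\[\Big(vv^*-\frac1p\Big)^2=\Big(1-\frac2p\Big)vv^*+\frac1{p^2}.\]
Summing over an orthonormal basis shows that $1\in\mathcal P$. As $p\geq3$, it follows that $vv^*\in\mathcal P$, and so $\mathcal P$ contains all Hermitian operators.

Now $\tr(\sigma_{ij}M)$ is real for all $M\in\mathcal P$. Taking $M$ Hermitian shows that $\sigma_{ij}$ is Hermitian. Taking $M$ traceless and skew-Hermitian then shows that $\sigma_{ij}$ is a real scalar $R_{ij}$. The matrix $R$ is non-zero, since $\sigma\neq0$ and $C$ is surjective. But for $\kappa\in\cK$,
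\[\sum_jR_{ij}\kappa_j=C_i^*\sigma C(\kappa)=0.\]
So a non-zero row of $R$ is a real vector annihilating $\cK$. This contradicts Lemma \ref{lem:relations}.
\end{proof}

\begin{rem}
For $p=2$, the space $\mathcal P$ is a copy of the quaternions, and the argument breaks down. This is the reason for the hypotheses $k\geq3$ and $m\geq8$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:traps}}
Take $B_j$ as in Proposition \ref{prop:positive}, extend $\Lambda_j$ by zero to $S\oplus E$, and set
\[A_j^0:=\begin{pmatrix}0&C_j^*\\ C_j&B_j\end{pmatrix},\qquad A_j:=A_j^0+\epsilon\Lambda_j.\]
The defect of $S$ for the tuple $(A_j)$ is $\epsilon^2\sum_j\|\Lambda_j\|^2$, which is positive. We show that $S$ is a local minimum if $\epsilon>0$ is small. The Hessian is degenerate when $p<k$, so we estimate the defect directly. All implied constants below are independent of $\epsilon$.

Let $\tilde S$ be a $k$-dimensional subspace at small distance $\eta$ from $S$. Then $\tilde S\cap(S')^\perp$ has dimension $k-p$ and lies within $O(\eta)$ of $S''$. By polar decomposition, we can choose an isometry $V:S\to\tilde S$ within $O(\eta)$ of the inclusion of $S$, with the following two properties:
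\begin{itemize}
\item the restriction $V'':=V|_{S''}$ has image $\tilde S\cap(S')^\perp$;
\item the restriction $V':=V|_{S'}$ has positive definite $S'$-component.
\end{itemize}
Write
\[V'=G+U+X,\qquad G:S'\to S',\quad U:S'\to S'',\quad X:S'\to E.\]
Then $\|X\|=O(\eta)$. The image of $V''$ is orthogonal both to $S'$ and to the image of $V'$, so $(V'')^*(U+X)=0$. Since $(V'')^*=P''+O(\eta)$ and $G^2=1-U^*U-X^*X$, we obtain
\begin{equation}\label{eqn:small}
U=O(\eta\|X\|),\qquad G=1+O(\|X\|^2).
\end{equation}

Define tuples $q$ and $\nu$ by $q_j:=(V^*A_j^0V)_\circ$ and $\nu_j:=(V^*\Lambda_jV)_\circ$. Then
\[f(\tilde S)=\|q+\epsilon\nu\|^2,\qquad q=O(\eta),\qquad \nu=\Lambda+O(\|X\|^2).\]
The last estimate holds because $V^*\Lambda_jV=G\Lambda_jG\oplus0$.

Next, we bound the distance from $X$ to $\cX$. By \eqref{eqn:small},
\begin{equation}\label{eqn:block}
(V')^*A_j^0V'=P'C_j^*X+(P'C_j^*X)^*+X^*B_jX+O(\eta\|X\|^2).
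\end{equation}
The left hand side is within $O(\|q\|)$ of a scalar. So $X$ satisfies (i) up to an error $O(\|q\|+\eta\|X\|)$. The off-diagonal blocks $(V'')^*A_j^0V'$ are also $O(\|q\|)$. For $\kappa$ in a fixed basis of $\cK$, we have $\sum_jA_j^0\kappa_j=C(\kappa)=0$, and so by \eqref{eqn:small},
\[\sum_j(V'')^*A_j^0V'\kappa_j=\sum_jP''C_j^*X\kappa_j+O(\eta\|X\|).\]
Thus $X$ satisfies (ii) up to the same error. As (i) and (ii) are fixed linear conditions,
\begin{equation}\label{eqn:distance}
\dist(X,\cX)=O(\|q\|+\eta\|X\|).
\end{equation}

Now pair \eqref{eqn:block} with $\Lambda_j$ and sum over $j$. The terms linear in $X$ cancel by \eqref{eqn:critical}, which leaves
\[\langle q,\nu\rangle=\langle q,\Lambda\rangle+O(\eta\|X\|^2)=T(X)+O(\eta\|X\|^2).\]
Since $T$ is positive definite on $\cX$, there are constants $a,b_0>0$ such that $T(X)\geq2a\|X\|^2-b_0\dist(X,\cX)^2$ for all $X$. Combining this with \eqref{eqn:distance}, we find a constant $b>0$ such that, for all small $\eta$,
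\[\langle q,\nu\rangle\geq a\|X\|^2-b\|q\|^2\qquad\text{and}\qquad\|\nu\|^2\geq\|\Lambda\|^2-b\|X\|^2.\]
It follows that
\begin{align*}
f(\tilde S)-f(S)&=\|q\|^2+2\epsilon\langle q,\nu\rangle+\epsilon^2(\|\nu\|^2-\|\Lambda\|^2)\\
&\geq(1-2\epsilon b)\|q\|^2+\epsilon(2a-\epsilon b)\|X\|^2.
\end{align*}
For small $\epsilon>0$ both coefficients are positive, so $S$ is a trap. \qed

\begin{rem}
Since $r\leq m$, the theorem applies to $n=(m+1)k-m$. It does not give a counterexample to Weaver's conjecture, as the tuple constructed above may have codes far from $S$.
\end{rem}

\end{document}
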